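# A short proof of the scattering criterion for the Hodge Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Baumgarth's theorem on the existence and completeness of the wave operators $W_\pm(\Delta_h,\Delta_g,I_{g,h})$ for the Hodge Laplacians of two complete quasi-isometric metrics. It rests on two facts: the exterior derivative does not depend on the metric, and it preserves the spectral subspaces of either Laplacian. No Bismut formula, gradient estimate or comparison of connections is needed. The proof also gives more. It suffices that the negative parts of the Weitzenböck endomorphisms are in the Kato class, and that the zeroth order deviation of the metrics is integrable against a bound on the scalar heat kernels.

## 1 Introduction

Let $g$ be a complete Riemannian metric on a non-compact manifold $M$, with Hodge Laplacian $\Delta_g\leqslant0$. The absolutely continuous spectrum $\sigma_{\rm ac}(\Delta_g)$ can rarely be computed directly, so one asks which changes of the metric preserve it. For a quasi-isometric metric $h$, scattering theory reduces this question to the existence and completeness of

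$$W_\pm(\Delta_h,\Delta_g,I_{g,h})=\operatorname*{s-lim}_{t\to\pm\infty}e^{it\Delta_h}I_{g,h}e^{-it\Delta_g}P_{\rm ac}(\Delta_g),$$

where $I_{g,h}$ identifies the two spaces of square-integrable forms.

On functions, Müller & Salomonsen [MS07] gave a criterion involving a second order deviation of the metrics. Hempel, Post & Weder [HPW14] needed only a zeroth order deviation $\delta_{g,h}$. Güneysu & Thalmaier [GT20] then removed the injectivity radius from the criterion by means of a Bismut formula. Güneysu & Marot [GMa24] treat Kato bounds on the Ricci curvature.

On forms, Bei, Güneysu & Müller [BGM17] handled conformal changes under a first order condition, and Boldt & Güneysu [BG20] studied the related problem for spinors. General quasi-isometric metrics on forms are the subject of Baumgarth's theorem [Bau21, Theorem 4.3], restated as Corollary 4.2 below. Its proof, the only one we know of, differentiates $I_{g,h}$. It therefore needs bounds on $\nabla^h-\nabla^g$ and Bismut formulae for three derivatives of the heat semigroup.

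*Can the wave operators be constructed without estimating any derivative of the metrics or of the heat kernels?*

They can, cf. Theorem 4.1.

**Main result.** *Let $g,h$ be complete and quasi-isometric. For each $\nu\in\{g,h\}$, suppose that $\kappa_\nu$ is in the Kato class and that*

$$\int_M\delta_{g,h}(x)\,\Phi_\nu(x,s)\,\mathrm{vol}_\nu(dx)<\infty\qquad\text{for some }s>0,\tag{1.1}$$

*where*

- *$\kappa_\nu$ is the negative part of the lowest eigenvalue of the Weitzenböck endomorphism,*
- *$\delta_{g,h}$ is the zeroth order deviation (2.3),*
- *$\Phi_\nu$ is the scalar heat kernel bound (3.1).*

*Then $W_\pm(\Delta_h,\Delta_g,I_{g,h})$ exist and map $\operatorname{ran}P_{\rm ac}(\Delta_g)$ unitarily onto $\operatorname{ran}P_{\rm ac}(\Delta_h)$.*

These hypotheses are contained in Baumgarth's, so his theorem follows at once. The weakening matters: as printed, his integral condition forces both Laplacians to have discrete spectrum (Remark 4.3), whereas (1.1) covers perturbations of Euclidean space (Example 6.2).

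Our strategy is to compare the operators $D_\nu=d+d_\nu^*$ through the identity map $J$ on forms. If $V$ represents the difference of the two $L^2$ scalar products, then in the weak sense

$$D_hJ-JD_g=d_h^*V-Vd_g^*,\qquad |V|\leqslant C\delta_{g,h}.$$

At bounded energy, $d$ and $d_\nu^*$ are bounded operators, so the undifferentiated heat semigroup suffices to make the right side trace class. The same identity shows that $J$ sends little of a scattering state to high energies. This replaces the comparison of form domains in [Bau21].

The proof quotes three standard results: essential self-adjointness on complete manifolds, semigroup domination together with Khas'minskii's lemma, and Pearson's theorem. All three also underlie [Bau21], the last through the Belopol'skii–Birman theorem.

Several ideas are borrowed. Viewing a change of metric as a change of scalar product with $d$ fixed is standard, cf. [AKM06], and [Yaf04] for the analogue in wave propagation. Georgescu & Golénia [GG04] compare the operators $D_\nu$ in this way to study the essential spectrum; see also [GoM07, Appendix A]. Distributing $\delta_{g,h}$ over two Hilbert–Schmidt factors comes from [HPW14; GT20]. Cutting off the energy and then removing the cut-off is Birman's method, cf. [RS79, Section XI.3]. What we add is the use of Lemma 2.1 in place of gradient estimates, and of Lemma 5.1(b) in place of a domain condition.

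Section 2 fixes the notation, and Section 3 contains the one heat kernel estimate we need. The results are stated in Section 4 and proved in Section 5. Section 6 treats global curvature bounds and the Ricci flow. Appendix A recalls Pearson's theorem.

## 2 Setting & Notation

Let $M$ be a smooth manifold without boundary of dimension $m\geqslant2$. Let $g,h$ be smooth complete metrics which are **quasi-isometric**, that is, $C_0^{-1}g\leqslant h\leqslant C_0g$ for some $C_0\geqslant1$. The letter $\nu$ stands for either metric.

Let $\mathscr H_\nu$ be the Hilbert space of square-integrable complex forms of all degrees on $(M,\nu)$. By quasi-isometry, $\mathscr H_g$ and $\mathscr H_h$ are one vector space with two equivalent norms. So the closure $d$ of the exterior derivative on smooth compactly supported forms is *the same operator for both metrics*. Its adjoint in $\mathscr H_\nu$ is denoted by $d_\nu^*$.

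By completeness, $d+d_\nu^*$ and its square are essentially self-adjoint on smooth compactly supported forms [Che73]. We write $D_\nu$ for the closure of the former, so that $\Delta_\nu=-D_\nu^2$. For such forms, $d^2=0$ gives

$$D_\nu\alpha=d\alpha+d_\nu^*\alpha,\qquad\|D_\nu\alpha\|_\nu^2=\|d\alpha\|_\nu^2+\|d_\nu^*\alpha\|_\nu^2.\tag{2.1}$$

Taking closures, we get $\operatorname{dom}D_\nu\subset\operatorname{dom}d\cap\operatorname{dom}d_\nu^*$, and (2.1) holds on all of $\operatorname{dom}D_\nu$. For $r>0$ put

$$E_r^\nu:=\mathbb 1_{[-r,r]}(D_\nu)=\mathbb 1_{[-r^2,0]}(\Delta_\nu).$$

**Lemma 2.1.** *The operators $dE_r^\nu$ and $d_\nu^*E_r^\nu$ are bounded and take values in $\operatorname{ran}E_r^\nu$.*

**Proof.** Boundedness follows from (2.1). The projection $\pi_k$ onto $k$-forms commutes with $\Delta_\nu$. Hence it commutes with $E_r^\nu$ and preserves $\operatorname{ran}E_r^\nu$. The operator $D_\nu$ preserves this subspace too, and on it $d=\sum_k\pi_{k+1}D_\nu\pi_k$ and $d_\nu^*=D_\nu-d$. ■

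Write $\mathrm{vol}_h=\rho\,\mathrm{vol}_g$, and let $\mathscr A$ be the positive endomorphism of $\bigwedge T^*M$ with $(\beta,\alpha)_h=(\beta,\mathscr A\alpha)_g$ in each fibre. We use three bounded multiplication operators $\mathscr H_g\to\mathscr H_h$:

$$I=I_{g,h}:=\mathscr A^{-1/2},\qquad J:=1,\qquad V:=1-(\rho\mathscr A)^{-1}.$$

The first is the identification operator of [Bau21]. The last satisfies

$$\langle\beta,V\alpha\rangle_h=\langle\beta,\alpha\rangle_h-\langle\beta,\alpha\rangle_g.\tag{2.2}$$

Let $\lambda_1(x),\dots,\lambda_m(x)$ be the eigenvalues of $h$ relative to $g$ on $T_xM$. The zeroth order deviation is

$$\delta_{g,h}:=2\sinh(m\ell/4),\qquad\ell:=\max_j|\log\lambda_j|\leqslant\log C_0.\tag{2.3}$$

It is bounded, and symmetric in $g$ and $h$.

**Lemma 2.2.** *The fibrewise operator norms of $V$ and $I-J$ are at most $C_0^{m/4}\delta_{g,h}$.*

**Proof.** Take a $g$-orthonormal coframe $(\varepsilon^j)$ at $x$ that diagonalises $h$. On $\bigwedge_{j\in S}\varepsilon^j$, the maps $\mathscr A^{-1/2}$ and $(\rho\mathscr A)^{-1}$ act by the numbers

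$$\prod_{j\in S}\lambda_j^{1/2}\qquad\text{and}\qquad\prod_{j\in S}\lambda_j^{1/2}\prod_{j\notin S}\lambda_j^{-1/2}.$$

Both lie in $[e^{-m\ell/2},e^{m\ell/2}]$, so they differ from $1$ by at most $e^{m\ell/2}-1=e^{m\ell/4}\delta_{g,h}$. ■

## 3 Semigroup Domination & Hilbert–Schmidt Estimates

Here we work with one complete metric and drop it from the notation. Let $X(x)$ be Brownian motion started at $x$, with lifetime $\zeta(x)$. Its transition density $p_s(x,y)$ is the kernel of $e^{s\Delta/2}$ on functions. Set

$$\Phi(x,s):=\sup_{y\in M}p_s(x,y).\tag{3.1}$$

The Weitzenböck formula reads $-\Delta=\nabla^*\nabla+\mathscr R$. We put $\kappa(x):=\max\{0,-\min\sigma(\mathscr R(x))\}$, so that $\mathscr R\geqslant-\kappa$ and $0\leqslant\kappa\leqslant|\mathscr R|$.

**Definition 3.1.** A Borel function $v$ belongs to the **Kato class** if

$$\lim_{t\searrow0}\ \sup_{x\in M}\int_0^t\!\int_Mp_u(x,y)|v(y)|\,\mathrm{vol}(dy)\,du=0.$$

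Suppose that $\kappa$ is in the Kato class, and let $s>0$. Semigroup domination [Gün12, Theorems 2.9 and 2.13] states that for every $\alpha\in\mathscr H$ and almost every $x$,

$$|e^{s\Delta/2}\alpha(x)|\leqslant\mathbb E\Big(\mathbb 1_{\{s<\zeta(x)\}}\,e^{\frac12\int_0^s\kappa(X_u(x))du}\,|\alpha(X_s(x))|\Big).\tag{3.2}$$

(The form sum of $\nabla^*\nabla$ and $\mathscr R$ used there equals $-\Delta$, by essential self-adjointness.) Khas'minskii's lemma [Gün12, Proposition 2.5] states that

$$c_s:=\sup_{x\in M}\mathbb E\Big(\mathbb 1_{\{s<\zeta(x)\}}\,e^{\int_0^s\kappa(X_u(x))du}\Big)<\infty.\tag{3.3}$$

We combine the two by Cauchy–Schwarz, as in the proof of [Gün12, Theorem 2.16].

**Proposition 3.2.** *Let $\kappa$ be in the Kato class, and let $w\geqslant0$ be a bounded Borel function with $\int w^2\Phi(\cdot,s)\,d\mathrm{vol}<\infty$. Then $we^{s\Delta/2}$ is Hilbert–Schmidt, and so is $wE_r$ for every $r>0$.*

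**Proof.** By (3.2) and (3.3), for almost every $x$,

$$|e^{s\Delta/2}\alpha(x)|^2\leqslant c_s\int_Mp_s(x,y)|\alpha(y)|^2\,\mathrm{vol}(dy)\leqslant c_s\Phi(x,s)\|\alpha\|^2.$$

Let $(\alpha_j)$ be an orthonormal basis of $\mathscr H$. Outside a single null set, this bound holds for all finite combinations of the $\alpha_j$ with coefficients in $\mathbb Q+i\mathbb Q$. For such $x$ and any $n$, the linear map

$$\mathbb C^n\to\textstyle\bigwedge T_x^*M,\qquad z\mapsto\sum_{j\leqslant n}z_j\,e^{s\Delta/2}\alpha_j(x),$$

therefore has squared norm at most $c_s\Phi(x,s)$. Its rank is at most $2^m$, whence

$$\sum_j|e^{s\Delta/2}\alpha_j(x)|^2\leqslant2^mc_s\Phi(x,s).$$

Multiplying by $w^2$ and integrating proves the first claim. The second follows because $wE_r=(we^{s\Delta/2})(e^{-s\Delta/2}E_r)$ and the last factor is bounded. ■

## 4 Main results

**Theorem 4.1.** *Let $g,h$ be complete quasi-isometric metrics on $M$. For each $\nu\in\{g,h\}$, suppose that $\kappa_\nu$ is in the Kato class of $(M,\nu)$ and that (1.1) holds. Then:*

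*(i) the limits $W_\pm(\Delta_h,\Delta_g,I_{g,h})$ exist;*

*(ii) they are partial isometries from $\operatorname{ran}P_{\rm ac}(\Delta_g)$ onto $\operatorname{ran}P_{\rm ac}(\Delta_h)$, and hence complete;*

*(iii) $\sigma_{\rm ac}(\Delta_g)=\sigma_{\rm ac}(\Delta_h)$.*

*The same holds on $k$-forms for each $0\leqslant k\leqslant m$.*

We prove this in Section 5. Baumgarth's statement involves three further nonnegative functions: $\delta^\nabla_{g,h}=|\nabla^h-\nabla^g|_g^2$, and the local curvature weights $\Psi_\nu$ and $\Xi_g$ of [Bau21, (3.14), (3.20)]. Their form plays no role in the deduction.

**Corollary 4.2** ([Bau21, Theorem 4.3]). *Let $g,h$ be complete and quasi-isometric, with $\delta_{g,h}^\nabla$ bounded. For each $\nu\in\{g,h\}$, let $|\mathscr R_\nu|_\nu$ be in the Kato class and, for some $s>0$,*

$$\int_M\max\big\{\delta_{g,h}(x),\ \delta^\nabla_{g,h}(x)+\Xi_g(x,s),\ \Psi_\nu(x,s)\big\}\,\Phi_\nu(x,s)\,\mathrm{vol}_\nu(dx)<\infty.\tag{4.1}$$

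*Then (i)–(iii) hold.*

**Proof.** We have $\kappa_\nu\leqslant|\mathscr R_\nu|_\nu$, and (4.1) implies (1.1). ■

**Remark 4.3.** For (4.1) exactly as printed, Proposition 3.2 alone already gives a proof. By [Bau21, (3.14)], $\sqrt s\,\Psi_\nu(x,s)$ is the exponential of a term independent of $x$ plus nonnegative terms. So $\inf_x\Psi_\nu(x,s)>0$, and (4.1) forces $\int\Phi_\nu(\cdot,s)\,d\mathrm{vol}_\nu<\infty$. Proposition 3.2 with $w=1$ shows that $e^{s\Delta_\nu/2}$ is compact. Both Laplacians then have discrete spectrum, so $P_{\rm ac}(\Delta_\nu)=0$ and (i)–(iii) hold with $W_\pm=0$.

The proof below makes no use of this degeneracy.

## 5 Proof of the main result

Assume the hypotheses of Theorem 4.1 and put $w:=\delta_{g,h}^{1/2}$. By Proposition 3.2, $wE_r^g$ and $wE_r^h$ are Hilbert–Schmidt. By Lemma 2.2, $V=wUw$ and $I-J=wU'w$ with bounded multiplication operators $U,U':\mathscr H_g\to\mathscr H_h$. Hence, for every $r>0$,

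$$\begin{gathered}VE_r^g\ \text{ and }\ (I-J)E_r^g\ \text{ are compact},\\ V_r:=E_r^hVE_r^g=(wE_r^h)^*U(wE_r^g)\ \text{ is trace class}.\end{gathered}\tag{5.1}$$

**Lemma 5.1.** *Let $r>0$, $J_r:=E_r^hJE_r^g$ and $C:=\|J\|+\|V\|$.*

*(a) The operator $\Delta_hJ_r-J_r\Delta_g$ on $\operatorname{dom}\Delta_g$ extends to a trace class operator.*

*(b) Every $\alpha\in\operatorname{dom}D_g$ satisfies*

$$\|(1-E_r^h)J\alpha\|_h\leqslant\frac Cr\|D_g\alpha\|_g+\|V\alpha\|_h.$$

**Proof.** **1°** Let $\alpha\in\operatorname{dom}D_g$ and $\beta\in\operatorname{dom}D_h$. Both lie in $\operatorname{dom}d$, so $\langle d_h^*\beta,\alpha\rangle_h=\langle\beta,d\alpha\rangle_h$ and $\langle d\beta,\alpha\rangle_g=\langle\beta,d_g^*\alpha\rangle_g$. Rewrite both sides of the second equation by (2.2) and add the first. This gives

$$\langle D_h\beta,J\alpha\rangle_h-\langle\beta,JD_g\alpha\rangle_h=\langle d\beta,V\alpha\rangle_h-\langle\beta,Vd_g^*\alpha\rangle_h.\tag{5.2}$$

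**2°** The operators $D_{\nu,r}:=D_\nu E_r^\nu$ are bounded. Apply (5.2) to $E_r^g\alpha$ and $E_r^h\beta$, with $\alpha,\beta$ arbitrary. By Lemma 2.1 we may replace $V$ by $V_r$ on the right, so

$$T_r:=D_{h,r}J_r-J_rD_{g,r}=(dE_r^h)^*\,V_r-V_r\,(d_g^*E_r^g).$$

This is trace class by (5.1). Now (a) follows, because on $\operatorname{dom}\Delta_g$

$$\Delta_hJ_r-J_r\Delta_g=-(D_{h,r}^2J_r-J_rD_{g,r}^2)=-(D_{h,r}T_r+T_rD_{g,r}).$$

**3°** Given $\alpha\in\operatorname{dom}D_g$, put $\eta:=(1-E_r^h)J\alpha$. Let $\beta:=\varphi(D_h)J\alpha$, where $\varphi(\lambda)=1/\lambda$ for $|\lambda|>r$ and $\varphi(\lambda)=0$ otherwise. Then $\beta\in\operatorname{dom}D_h$, $D_h\beta=\eta$ and $\|\beta\|_h\leqslant\|\eta\|_h/r$. By (2.1), $\|d\beta\|_h\leqslant\|\eta\|_h$ and $\|d_g^*\alpha\|_g\leqslant\|D_g\alpha\|_g$. So (5.2) yields

$$\|\eta\|_h^2=\langle D_h\beta,J\alpha\rangle_h\leqslant\frac Cr\|\eta\|_h\|D_g\alpha\|_g+\|\eta\|_h\|V\alpha\|_h,$$

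which is (b). ■

**Proof of Theorem 4.1.** Fix a sign. All limits in $t$ are taken as $t\to\pm\infty$ accordingly.

**1°** *Existence.* Let $\alpha\in\operatorname{ran}P_{\rm ac}(\Delta_g)\cap\operatorname{ran}E_a^g$ for some $a>0$. Such forms are dense in $\operatorname{ran}P_{\rm ac}(\Delta_g)$. Put $\alpha_t:=e^{-it\Delta_g}\alpha$. Then $\alpha_t=E_a^g\alpha_t$, and $\alpha_t\to0$ weakly by the Riemann–Lebesgue lemma. The compactness in (5.1) gives

$$\|V\alpha_t\|_h\to0,\qquad\|(I-J)\alpha_t\|_h\to0.\tag{5.3}$$

For $r\geqslant a$ we have $(J-J_r)\alpha_t=(1-E_r^h)J\alpha_t$. Since $\|D_g\alpha_t\|_g=\|D_g\alpha\|_g$, Lemma 5.1(b) and (5.3) show that

$$\limsup_t\big\|e^{it\Delta_h}J\alpha_t-e^{it\Delta_h}J_r\alpha_t\big\|_h\leqslant\frac Cr\|D_g\alpha\|_g.$$

By Lemma 5.1(a) and Pearson's Theorem A.2, $e^{it\Delta_h}J_r\alpha_t$ converges. As $r$ is arbitrarily large, $e^{it\Delta_h}J\alpha_t$ is Cauchy and converges too. By (5.3), $e^{it\Delta_h}I\alpha_t$ has the same limit. Density and uniform boundedness now give the existence of

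$$W:=W_\pm(\Delta_h,\Delta_g,I)=W_\pm(\Delta_h,\Delta_g,J).$$

**2°** *Isometry.* For $\alpha$ as above, (2.2) and (5.3) give

$$\|W\alpha\|_h^2=\lim_t\|\alpha_t\|_h^2=\lim_t\big(\|\alpha_t\|_g^2+\langle\alpha_t,V\alpha_t\rangle_h\big)=\|\alpha\|_g^2.$$

Thus $W$ is isometric on $\operatorname{ran}P_{\rm ac}(\Delta_g)$, and by definition it vanishes on the orthogonal complement. Shifting $t$ in the limit gives $e^{iu\Delta_h}W=We^{iu\Delta_g}$ for all $u\in\mathbb R$. So $\alpha$ and $W\alpha$ have the same spectral measure, and $\operatorname{ran}W\subset\operatorname{ran}P_{\rm ac}(\Delta_h)$.

**3°** *Completeness.* The hypotheses are symmetric in $g$ and $h$. Hence $W':=W_\pm(\Delta_g,\Delta_h,J^{-1})$ exists and has range in $\operatorname{ran}P_{\rm ac}(\Delta_g)$. For $\beta\in\operatorname{ran}P_{\rm ac}(\Delta_h)$, the definition of $W'$ says that

$$\big\|e^{-it\Delta_g}W'\beta-J^{-1}e^{-it\Delta_h}\beta\big\|_g\to0.$$

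Applying the uniformly bounded operators $e^{it\Delta_h}J$, we get $WW'\beta=\beta$. This proves (ii).

By the intertwining relation, $W$ is a unitary equivalence between the absolutely continuous parts of $\Delta_g$ and $\Delta_h$, which gives (iii). Finally, $I$, $\Delta_g$ and $\Delta_h$ commute with the projections $\pi_k$. So does $W$, and all assertions restrict to $k$-forms. ■

## 6 Applications and examples

### 6.1 Global curvature bounds

The criterion of [GT20, Corollary A] for functions now carries over to forms. Write $B_\nu(x,1)$ for the geodesic unit ball.

**Corollary 6.1.** *Let $g,h$ be complete and quasi-isometric, with curvature operators bounded from below. The conclusions of Theorem 4.1 hold if*

$$\int_M\frac{\delta_{g,h}(x)}{\mathrm{vol}_g(B_g(x,1))}\,\mathrm{vol}_g(dx)<\infty.$$

**Proof.** A lower bound $-K$ on the curvature operator gives $\mathscr R_\nu\geqslant-Kk(m-k)$ on $k$-forms [GM75]. So $\kappa_\nu$ is bounded, hence in the Kato class, and $\mathrm{Ric}_\nu$ is bounded from below. The Li–Yau estimate, in the form used for [GT20, Corollary A], gives $\Phi_\nu(x,1)\leqslant c/\mathrm{vol}_\nu(B_\nu(x,1))$. The volumes of $B_g(x,1)$ and $B_h(x,1)$ are uniformly comparable, by quasi-isometry and the Bishop–Gromov inequality. Thus (1.1) holds for both metrics. ■

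**Example 6.2.** Let $g$ be the Euclidean metric on $\mathbb R^m$. Let $h$ be quasi-isometric to $g$, with curvature operator bounded from below and $\delta_{g,h}\in L^1(\mathbb R^m)$. Then $\Delta_h$ has absolutely continuous spectrum $(-\infty,0]$ in every degree. By contrast, (4.1) fails here even for $h=g$.

### 6.2 Ricci flow

The next statement is [Bau21, Corollary 6.1] without its assumptions on derivatives of the curvature.

**Corollary 6.3.** *Let $(g_\tau)_{0\leqslant\tau\leqslant S}$ solve $\partial_\tau g_\tau=\lambda\,\mathrm{Ric}_{g_\tau}$ for some $\lambda\in\mathbb R$, with $g_0$ complete and uniformly bounded curvature tensors. Put $M_1(x):=\sup\{|\mathrm{Ric}_{g_\tau}(v,v)|:0\leqslant\tau\leqslant S,\ v\in T_xM,\ |v|_{g_\tau}\leqslant1\}$. If*

$$\int_M\frac{\sinh\big(\frac m4S|\lambda|M_1(x)\big)}{\mathrm{vol}_{g_0}(B_{g_0}(x,1))}\,\mathrm{vol}_{g_0}(dx)<\infty,$$

*then $\sigma_{\rm ac}(\Delta_{g_\tau})$ does not depend on $\tau$.*

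**Proof.** As in [GT20, Corollary B], we have $|\partial_\tau\log g_\tau(v,v)|\leqslant|\lambda|M_1(x)$ for $0\neq v\in T_xM$. So $\ell\leqslant S|\lambda|M_1$ for the pair $g_0,g_\tau$. Since $M_1$ is bounded, $g_\tau$ is quasi-isometric to $g_0$ and complete. Now apply (2.3) and Corollary 6.1. ■

## A Pearson's theorem

Let $H_j$ be a self-adjoint operator in a Hilbert space $\mathscr H_j$, for $j=1,2$. Let $P_{\rm ac}(H_j)$ be the projection onto the vectors whose spectral measure is absolutely continuous, and let $K:\mathscr H_1\to\mathscr H_2$ be bounded.

**Definition A.1.** The **wave operators** $W_\pm=W_\pm(H_2,H_1,K)$ are the strong limits of $e^{itH_2}Ke^{-itH_1}P_{\rm ac}(H_1)$ as $t\to\pm\infty$. They are called **complete** when $(\ker W_\pm)^\perp=\operatorname{ran}P_{\rm ac}(H_1)$ and $\overline{\operatorname{ran}W_\pm}=\operatorname{ran}P_{\rm ac}(H_2)$.

**Theorem A.2** (Pearson [Pea78]; [RS79, Theorem XI.7]). *If $K\operatorname{dom}H_1\subset\operatorname{dom}H_2$ and $H_2K-KH_1$ extends from $\operatorname{dom}H_1$ to a trace class operator, then $W_\pm(H_2,H_1,K)$ exist.*

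The theorem is often stated in a single Hilbert space. The version above follows by applying that statement to $H_1\oplus H_2$ and the map $(\alpha_1,\alpha_2)\mapsto(0,K\alpha_1)$.
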